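\documentclass{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ar}{ar}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\X}{\mathbf X}

\title{The Growth of Hom-Sets of Finite Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite algebra $\A$ with at least two elements, let $c_\A(n)$ be the largest number of homomorphisms to $\A$ from an algebra with at most $n$ elements. Barto and Mottet characterized the algebras for which this sequence has a polynomial upper bound. We refine their dichotomy to a trichotomy with two-sided bounds: $c_\A(n)$ is $(\log n)^{\Theta(1)}$, or $n^{\Theta(1)}$, or $2^{\Theta(n^{1/k})}$ for an integer $k$ that we determine from the term operations of $\A$. Each case has an internal characterization, which can be tested in polynomial time in finite signatures. In the polynomial case we prove an explicit upper bound of degree $|A|-1$, which holds with equality for chains.
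\end{abstract}

\maketitle

\section{Introduction}

There are $2^n$ ways to map an $n$-element set to $\{0,1\}$. Once $\{0,1\}$ is regarded as a semilattice, an $n$-element algebra has at most $n+1$ homomorphisms to it, and once it is regarded as a Boolean algebra, at most $\log_2 n$. We show that these three examples are representative. For every finite algebra, the number of homomorphisms into it grows like a stretched exponential, like a power of $n$, or like a power of $\log n$, and the algebra itself tells us which.

An \emph{algebra} is a nonempty set with finitary operations indexed by a possibly infinite signature. For a finite algebra $\A$, let $c_\A(n)$ be the maximum of $|\Hom(\X,\A)|$ over all algebras $\X$ of the same signature with $|X|\le n$. The sequence $c^s_\A(n)$ is defined in the same way from surjective homomorphisms.

Barto and Mottet~\cite{BM} proved that $c_\A$ has a polynomial upper bound exactly when no subalgebra of $\A$ has a nontrivial strongly abelian congruence, and that $c_\A(n)\in 2^{\Omega(n^{1/k})}$ with $k=\lfloor\log_2|A|\rfloor$ otherwise. To our knowledge this is the strongest general result on $c_\A$ so far. It does not specify the degree of the polynomial, and in the superpolynomial case it gives no general upper bound. Its authors ask for further lower bounds, for exact values, and for descriptions of the algebras with slow growth~\cite[Section~5]{BM}.

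Our answer uses two notions. The first measures how many variables a term operation can use on a two-element set.

\begin{definition}\label{def:kappa}
Let $a,b\in A$ be distinct. A coordinate of a $d$-ary term operation $t$ of $\A$ is \emph{essential on $\{a,b\}$} if $t$ takes different values on two tuples from $\{a,b\}^d$ that differ only in this coordinate. Let $\ar(a,b)\in\{1,2,\dots,\infty\}$ be the supremum, over all term operations, of the number of coordinates essential on $\{a,b\}$. We set $\kappa(\A)=\min_{a\ne b}\ar(a,b)$.
\end{definition}

The second describes the algebras whose subpowers are forced to be large. Abelian and strongly abelian congruences are recalled in Section~\ref{sec:abelian}.

\begin{definition}\label{def:prolific}
A finite algebra $\A$ is \emph{prolific} if no subalgebra of $\A$ has a nontrivial abelian congruence and every ordered pair $(a,b)$ of distinct elements satisfies both of the following conditions.
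\begin{itemize}
\item[(D)] Some term operation $s$ satisfies $s(a,b,b)=s(b,a,b)\ne s(b,b,b)$.
\item[(S)] Some term operation $s$ satisfies $s(a,a,a,b)=s(a,b,b,b)\ne s(a,a,b,b)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
For a finite algebra $\A$ with $q\ge2$ elements, exactly one of the following holds.
\begin{enumerate}
\item Some subalgebra of $\A$ has a nontrivial strongly abelian congruence. In this case $k=\kappa(\A)$ satisfies $1\le k\le\log_2q$, and
\[ c_\A(n)\in 2^{\Theta(n^{1/k})}. \]
\item No subalgebra of $\A$ has a nontrivial strongly abelian congruence, and $\A$ is not prolific. In this case $c_\A(n)\in\Omega(n^{1/(q\log_2q)})$ and
\[ c_\A(n)\le\sum_{\B\le\A}|\Aut(\B)|\binom{n-1}{|B|-1}\in O(n^{q-1}). \]
\item $\A$ is prolific. In this case $c_\A(n)\in\Omega(\log n)$ and $c_\A(n)\in O((\log n)^{4q^2})$.
\end{enumerate}
\end{theorem}

The upper bound in (2) comes from the following statement about congruences, which may be of independent interest.

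\begin{theorem}\label{thm:congruences}
Let $\X$ be an algebra with $n$ elements and let $q\ge1$. There are at most $\binom{n-1}{q-1}$ congruences $\theta$ of $\X$ such that $\X/\theta$ has $q$ elements and no nontrivial strongly abelian congruence. Among them, at most $(n-1)^\mu$ are such that $\X/\theta$ has exactly $\mu$ minimal congruences, for each $\mu\ge1$.
\end{theorem}

The lower bounds are proved in Section~\ref{sec:lower}. The three upper bounds, which need three different methods, are proved in Section~\ref{sec:upper}. Section~\ref{sec:conclusion} puts the parts together. Apart from textbook material, the proofs of the two theorems rely on the Kruskal--Katona theorem and on two facts from tame congruence theory (Theorem~\ref{thm:tct}). They do not use the upper bound of~\cite{BM}, so they also give a new proof of the dichotomy in that paper.

\subsection{Gaps and sharpness}

Theorem~\ref{thm:main} rules out whole ranges of growth rates. For instance, no finite algebra has $c_\A(n)$ of order $2^{\sqrt{\log n}}$, $2^{\sqrt n\log n}$, or $2^{n^{2/3}}$. In case (1) it determines $\log c_\A$ up to a constant factor for every algebra, and every integer $k\ge1$ occurs. In case (2) the upper bound is an equality, for all $n$ and $q$, when $\A$ is a $q$-element chain. In case (3) the exponent cannot be made independent of $q$. These examples are given in Section~\ref{sec:conclusion}.

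We do not determine the best exponent for an individual algebra in cases (2) and (3). Moreover, our results only concern counting. We neither reprove nor improve the enumeration algorithm of~\cite{BM}.

\subsection{Related results and methods}

Growth restrictions have been characterized for several other sequences attached to a finite algebra. Examples are the number of term operations~\cite{KK}, the number of finitely generated models~\cite{IMV}, and the number of subalgebras of powers~\cite{BIMMVW}. Closest in spirit to Theorem~\ref{thm:main} is Zhuk's theorem~\cite{Zhuk} that the number of generators needed for $\A^n$ is either polynomially bounded or exponential.

The lower bound in case (1) is the construction from~\cite{BM}, with the estimate $\log_2q$ replaced by $\kappa(\A)$. The matching upper bound builds on Pajor's form of the Sauer--Shelah lemma~\cite{Pajor} and on the order shattering of Anstee, R\'onyai, and Sali~\cite{ARS}. Shattering by pairs of values goes back to Natarajan~\cite{Natarajan}, see also~\cite{FS}, and Pajor's inequality is used to count shattered sets of a given size in~\cite{ASZ}. What we add is that order-shattered sets produce pairwise distinct elements of the domain algebra (Lemma~\ref{lem:distinct}).

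Theorem~\ref{thm:congruences} is modeled on the fact that every normal subgroup of a finite group is an intersection of kernels of irreducible representations. For congruences of semigroups defined by representations, see~\cite{AMSV}.

The diagonals and staircases behind conditions (D) and (S) are the familiar unavoidable patterns in set systems~\cite{BB}. In case (3) we also borrow from~\cite[Section~4.2]{BM} the strategy of narrowing down the possible values of a homomorphism by mapping them into a minimal set. The count for abelian congruences in Proposition~\ref{prop:lower-poly} is a local version of a bound of Berman and McKenzie~\cite{BermanMcKenzie}.

\section{Basics}\label{sec:basics}

We fix notation in Section~\ref{sec:terms}, recall the two kinds of abelianness in Section~\ref{sec:abelian}, and discuss prolific algebras in Section~\ref{sec:examples}. From now on, $\A$ is a finite algebra with $q\ge2$ elements unless stated otherwise. Constants in asymptotic notation may depend on $\A$.

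\subsection{Terms, polynomials, and subpowers}\label{sec:terms}

We write $\Clo_d(\A)$ for the set of $d$-ary term operations of $\A$. We write $\Pol_d(\A)$ for the set of $d$-ary \emph{polynomials}, which arise from term operations by fixing some arguments to elements of $A$. An equivalence relation is a congruence if and only if it is preserved by $\Pol_1(\A)$. A congruence is \emph{nontrivial} if it differs from the equality relation, and \emph{minimal} if it is minimal among the nontrivial ones. If $(x,y)$ lies in the congruence generated by $(a,b)$, then there are elements $x=z_0,z_1,\dots,z_r=y$ and polynomials $f_i\in\Pol_1(\A)$ with $\{z_{i-1},z_i\}=\{f_i(a),f_i(b)\}$ for all $i$.

All our lower bounds come from subalgebras of powers. If $\X\le\A^I$ and the coordinate projections $X\to A$ are pairwise distinct, then
\begin{equation}\label{eq:subpower}
c_\A(|X|)\ge|I|.
\end{equation}
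Taking $\X=\A^m$ shows that $c_\A(n)\in\Omega(\log n)$ for every $\A$.

\subsection{Abelian and strongly abelian congruences}\label{sec:abelian}

Let $\alpha$ be a congruence of $\A$. In the following conditions, $t$ ranges over term operations, $(x,y)$ over $\alpha$, and $\mathbf u,\mathbf v,\mathbf w$ over tuples that are coordinatewise $\alpha$-related to each other. The congruence $\alpha$ is \emph{abelian} if
\[ t(x,\mathbf u)=t(x,\mathbf v)\ \Longrightarrow\ t(y,\mathbf u)=t(y,\mathbf v), \]
and \emph{strongly abelian} if
\[ t(x,\mathbf u)=t(y,\mathbf v)\ \Longrightarrow\ t(x,\mathbf w)=t(y,\mathbf w). \]
Since variables can be permuted, any coordinate may play the role of the first one. Strongly abelian congruences are abelian~\cite[Chapter~3]{HM}. Both properties pass to smaller congruences and to restrictions to subalgebras.

\begin{lemma}[{\cite[Section~3.1]{BM}}]\label{lem:arity}
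If distinct elements $a,b$ are related by a strongly abelian congruence of a subalgebra of $\A$, then $\ar(a,b)\le\log_2q$.
\end{lemma}

\begin{proof}
Suppose that the first coordinate of $t\in\Clo_d(\A)$ is essential on $\{a,b\}$. Then $t(a,\mathbf w)\ne t(b,\mathbf w)$ for some $\mathbf w\in\{a,b\}^{d-1}$, and hence $t(a,\mathbf u)\ne t(b,\mathbf v)$ for all $\mathbf u,\mathbf v\in\{a,b\}^{d-1}$. The same holds for the other essential coordinates. So an operation with $r$ essential coordinates takes at least $2^r$ values.
\end{proof}

\subsection{Prolific algebras}\label{sec:examples}

Conditions (D) and (S) can be restated in terms of $\A^3$:
\begin{itemize}
\item (D) holds if and only if the triples $(a,b,b)$, $(b,a,b)$, $(b,b,b)$ generate a triple $(x,x,y)$ with $x\ne y$;
\item (S) holds if and only if the triples $(a,a,a)$, $(a,a,b)$, $(a,b,b)$, $(b,b,b)$ generate a triple $(x,y,x)$ with $x\ne y$.
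\end{itemize}

\begin{example}
A term operation $m$ with $m(x,y,y)=x=m(y,y,x)$ gives (D) through $s(x,y,z)=m(x,z,y)$, and (S) through $s(w,x,y,z)=m(x,y,z)$. So an algebra with such a Mal'cev term is prolific exactly when no subalgebra has a nontrivial abelian congruence. In particular, Boolean algebras are prolific.

The three requirements in Definition~\ref{def:prolific} are independent. The two-element group violates only the first. The two-element lattice violates only (S), because its term operations are monotone. The implication algebra $(\{0,1\},\to)$ violates only (D), because $\{(0,1,1),(1,0,1),(1,1,1)\}$ is closed under $\to$.
\end{example}

\begin{proposition}\label{prop:decide}
Given the operation tables of a finite algebra $\A$ of finite signature, one can decide in polynomial time which case of Theorem~\ref{thm:main} applies.
\end{proposition}

\begin{proof}
A test for case (1) is given in~\cite[Section~2.5]{BM}. Conditions (D) and (S) are tested by generating subalgebras of $\A^3$. Finally, some subalgebra has a nontrivial abelian congruence if and only if, for some $a\ne b$, the congruence $\alpha$ generated by $(a,b)$ in the subalgebra generated by $\{a,b\}$ is abelian. This is so if and only if the quadruples $(x,x,y,y)$ and $(x,y,x,y)$ with $(x,y)\in\alpha$ generate no quadruple $(u,u,v,w)$ with $v\ne w$.
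\end{proof}

The number $\kappa(\A)$ in case (1) is computable as well. Indeed, if $\ar(a,b)\ge r$, choose a term operation with $r$ essential coordinates and two witnessing tuples for each of them, and identify any two variables on which all $2r$ tuples agree. The result has arity at most $4^r$ and still has at least $r$ essential coordinates.

\section{Lower bounds}\label{sec:lower}

For distinct $a,b\in A$, let $\mathbf F_{ab}(d)$ be the subalgebra of $\A^{\{a,b\}^d}$ consisting of the restrictions to $\{a,b\}^d$ of the operations in $\Clo_d(\A)$. This is the $ab$-free algebra of~\cite{BM}. It contains the restricted projections, so~\eqref{eq:subpower} gives
\begin{equation}\label{eq:free}
c_\A(|F_{ab}(d)|)\ge2^d.
\end{equation}

\subsection{Stretched exponential lower bound}

\begin{proposition}\label{prop:lower-exp}
If $k=\kappa(\A)$ is finite, then $c_\A(n)\in2^{\Omega(n^{1/k})}$.
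\end{proposition}

\begin{proof}
Choose $a,b$ with $\ar(a,b)=k$. An element of $F_{ab}(d)$ is specified by a set $I$ of at most $k$ coordinates and a mapping $\{a,b\}^I\to A$. Hence $|F_{ab}(d)|\le(d+1)^kq^{2^k}$. Now apply~\eqref{eq:free} with the largest $d$ for which this bound is at most $n$.
\end{proof}

\subsection{Polynomial lower bound}

Each way of failing to be prolific yields small subpowers with many coordinates.

\begin{proposition}\label{prop:lower-poly}
If $\A$ is not prolific, then $c_\A(n)\in\Omega(n^{1/(q\log_2q)})$. If (D) or (S) fails for some pair, then even $c_\A(n)\in\Omega(n^{1/(q-1)})$.
\end{proposition}

\begin{proof}
Suppose that (D) fails for $(a,b)$. Let $\X\le\A^{\{0,\dots,m\}}$ be generated by $g_1,\dots,g_m$, where $g_i$ has $a$ in coordinate $i$ and $b$ elsewhere. For distinct $i,j\ge1$, each generator restricts on the coordinates $(i,j,0)$ to one of $(a,b,b)$, $(b,a,b)$, $(b,b,b)$. So no $x\in X$ satisfies $x_i=x_j\ne x_0$. Thus every value other than $x_0$ occurs at most once in $x$, and $|X|\le q(m+1)^{q-1}$.

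Suppose that (S) fails for $(a,b)$. Let $\X\le\A^m$ be generated by $g_1,\dots,g_m$, where $g_i$ has $a$ in the first $i$ coordinates and $b$ in the others. For $i<j<l$, each generator restricts on $(i,j,l)$ to one of $(a,a,a)$, $(a,a,b)$, $(a,b,b)$, $(b,b,b)$. So no $x\in X$ satisfies $x_i=x_l\ne x_j$. Thus every value occupies an interval of coordinates of $x$, and $|X|\le q!\,(m+1)^{q-1}$.

In both cases the coordinate projections are distinct, and~\eqref{eq:subpower} gives $c_\A(n)\in\Omega(n^{1/(q-1)})$.

Finally, suppose that distinct elements $a,b$ are related by an abelian congruence of a subalgebra. Let $f\in F_{ab}(d)$ and $1\le j\le d$. By abelianness applied to the $j$th coordinate, there is a mapping $\tau_j\colon A\to A$ such that
\[ f(\mathbf u,a,b,\dots,b)=\tau_j\bigl(f(\mathbf u,b,b,\dots,b)\bigr)\quad\text{for all }\mathbf u\in\{a,b\}^{j-1}. \]
Induction on the position of the last $a$ shows that $f$ is determined by $f(b,\dots,b)$ and $\tau_1,\dots,\tau_d$. Hence $|F_{ab}(d)|\le q^{qd+1}$, and~\eqref{eq:free} gives the claim.
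\end{proof}

\section{Upper bounds}\label{sec:upper}

Section~\ref{sec:tct} states what we need from tame congruence theory. The following three subsections treat the three cases of Theorem~\ref{thm:main} and are independent of each other.

\subsection{Tame congruence theory}\label{sec:tct}

\begin{theorem}[Hobby and McKenzie~\cite{HM}]\label{thm:tct}
Let $\alpha$ be a minimal congruence of a finite algebra $\C$.
\begin{enumerate}
\item If $\alpha$ is not strongly abelian, then there are a subset $N$ of an $\alpha$-class with $|N|\ge2$ and a binary polynomial of $\C$ under which $N$ is a group or a two-element semilattice.
\item If $\alpha$ is not abelian, then there are $e\in\Pol_1(\C)$ with $e\circ e=e$, two distinct $\alpha$-related elements $0,1$ of $U=e(C)$, and $\wedge\in\Pol_2(\C)$ such that $u\wedge1=1\wedge u=u\wedge u=u$ for all $u\in U$.
\end{enumerate}
\end{theorem}

In the language of~\cite{HM}, the set $N$ is a trace and $U$ is a minimal set of $\alpha$. By Theorems~5.6 and~5.7 there, the type of $\alpha$ differs from $1$ in the first item and belongs to $\{3,4,5\}$ in the second. The first item is then the classification of minimal algebras in Chapter~4, and the second combines Theorem~2.8 with Lemmas~4.15 and~4.17. See also~\cite[Section~4.1]{BM}.

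\subsection{Stretched exponential upper bound}

Let $X$ be a finite linearly ordered set and let $H\subseteq A^X$. A \emph{labelled set} consists of a subset $\{l_1<\dots<l_r\}$ of $X$ and a two-element label $\lambda_i\subseteq A$ for each $l_i$. We say that $H$ \emph{order-shatters} this labelled set if there are mappings $h_u\in H$, indexed by $u\in\lambda_1\times\dots\times\lambda_r$, such that for all $u,v$ and $1\le i\le r$:
\begin{itemize}
\item[(O1)] $h_u(l_i)=u_i$;
\item[(O2)] if $u$ and $v$ agree in their first $i-1$ entries, then $h_u(x)=h_v(x)$ for all $x<l_i$.
\end{itemize}
The empty labelled set is order-shattered exactly when $H\ne\emptyset$. Removing an element $l_j$ from an order-shattered labelled set leaves it order-shattered, as one sees by fixing $u_j$.

For a two-element set $\{a,b\}\subseteq A$, let $\mathcal T_{ab}$ be the family of those $L\subseteq X$ that $H$ order-shatters when every label is $\{a,b\}$. This family is closed under taking subsets.

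\begin{lemma}\label{lem:pajor}
We have $|H|\le\prod_{\{a,b\}}|\mathcal T_{ab}|$.
\end{lemma}

\begin{proof}
An order-shattered labelled set is determined by its parts with a constant label, and each of these parts is order-shattered. It therefore suffices to show that $H$ order-shatters at least $|H|$ labelled sets. We use induction on $|X|$, the case $X=\emptyset$ being clear.

Let $x_0$ be the least element of $X$. For $a\in A$, let $H_a$ consist of the restrictions to $X\setminus\{x_0\}$ of those $h\in H$ with $h(x_0)=a$. Consider a labelled set that is order-shattered by $H_a$ for exactly $j\ge1$ values of $a$. Then $H$ order-shatters it. For any two of these values $a,a'$, the set $H$ also order-shatters its extension by $x_0$ with the label $\{a,a'\}$: take the witnesses from $H_a$ and from $H_{a'}$ together. This gives $1+\binom j2\ge j$ labelled sets, and different labelled sets in $X\setminus\{x_0\}$ give different ones. By induction, the total is at least $\sum_a|H_a|=|H|$.
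\end{proof}

Now let $\X$ be a finite algebra of the signature of $\A$, ordered arbitrarily, and let $H=\Hom(\X,\A)$.

\begin{lemma}\label{lem:distinct}
Let $r\ge1$, and suppose that all coordinates of $t\in\Clo_r(\A)$ are essential on $\{a,b\}$. Then $\mathcal T_{ab}$ has at most $|X|$ members of size $r$.
\end{lemma}

\begin{proof}
Fix a term for $t$. For $L=\{l_1<\dots<l_r\}$ in $\mathcal T_{ab}$, put $z_L=t^\X(l_1,\dots,l_r)$. We show that $L\mapsto z_L$ is injective.

Let $L'=\{l'_1<\dots<l'_r\}$ be another member, and let $j$ be the largest index with $l_j\ne l'_j$. By symmetry we may assume $l'_j<l_j$. Let $(h_u)$ witness that $L$ is order-shattered. Choose $u,v\in\{a,b\}^r$ that differ only in the $j$th entry and satisfy $t(u)\ne t(v)$. By (O1),
\[ h_u(z_L)=t(u)\ne t(v)=h_v(z_L). \]
On the other hand, $h_u$ and $h_v$ agree on $l'_1,\dots,l'_j$ by (O2), and they agree on $l'_i=l_i$ for $i>j$ by (O1). Hence $h_u(z_{L'})=h_v(z_{L'})$, and so $z_L\ne z_{L'}$.
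\end{proof}

We use the following form of the Kruskal--Katona theorem~\cite{Kruskal,Katona}. If $r\le j\le m$, then the members of a family of at least $\binom mj$ sets of size $j$ have together at least $\binom mr$ subsets of size $r$.

\begin{theorem}\label{thm:upper-exp}
If $k$ is an integer with $1\le k\le\kappa(\A)$, then $c_\A(n)\in2^{O(n^{1/k})}$.
\end{theorem}

\begin{proof}
For each pair $\{a,b\}$, fix a term operation with $r=r_{ab}\ge k$ coordinates essential on $\{a,b\}$. After identifying the remaining variables with an essential one, we may assume that its arity is $r$.

Let $|X|=n$ and $m=\lfloor rn^{1/r}\rfloor+1$, so that $\binom mr\ge(m/r)^r>n$. By Lemma~\ref{lem:distinct} and the Kruskal--Katona theorem, $\mathcal T_{ab}$ has fewer than $\binom mj$ members of size $j$ whenever $r\le j\le m$. In particular, it has no member of size $m$ or more. Therefore
\[ |\mathcal T_{ab}|\le\sum_{j<r}\binom nj+2^m\in2^{O(n^{1/k})}. \]
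Lemma~\ref{lem:pajor} bounds $|\Hom(\X,\A)|$ by a product of $\binom q2$ such numbers.
\end{proof}

\subsection{Polynomial upper bound}

Let $\X$ be an algebra with $n$ elements, and let $M$ be the monoid $\Pol_1(\X)$. By a \emph{module} we mean a finite-dimensional rational vector space with a linear action of $M$.

For a congruence $\theta$ of $\X$, let $V_\theta$ be the space of formal rational combinations of $\theta$-classes whose coefficients sum to zero. The action of $M$ on $X/\theta$ makes it a module of dimension $|X/\theta|-1$. Write $V$ for the module obtained from the equality relation. Then $\dim V=n-1$, and every $V_\theta$ is a quotient of $V$.

In the opposite direction, we associate with a module $W$ the relation
\[ \gamma(W)=\{(x,y)\in X^2\mid p(x,\cdot)\text{ and }p(y,\cdot)\text{ act identically on $W$ for all }p\in\Pol_2(\X)\}. \]
It is an equivalence relation that depends only on the isomorphism type of $W$. It is preserved by each $f\in M$, because $p(f(x),z)$ is again a binary polynomial. Hence $\gamma(W)$ is a congruence of $\X$. The next lemma recovers $\theta$ from the composition factors of $V_\theta$.

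\begin{lemma}\label{lem:recover}
If $\X/\theta$ has no nontrivial strongly abelian congruence, then $\theta$ is the intersection of the congruences $\gamma(W)$, where $W$ ranges over the composition factors of $V_\theta$.
\end{lemma}

\begin{proof}
Denote the intersection by $\delta$; an empty intersection is $X^2$. If $(x,y)\in\theta$, then $p(x,\cdot)$ and $p(y,\cdot)$ induce the same mapping on $X/\theta$. Thus $\theta\subseteq\delta$.

Suppose that $\theta\ne\delta$, and take a minimal congruence of $\X/\theta$ below $\delta/\theta$. It is not strongly abelian. By Theorem~\ref{thm:tct}(1), there are a subset $N$ of a $\delta/\theta$-class and $p\in\Pol_2(\X)$ such that the operation induced by $p$ makes $N$ a nontrivial group or a two-element semilattice. In either case $N$ is a monoid. Let $1=y/\theta$ be its identity, and let $g=x/\theta$ be another of its elements.

Let $\Delta$ be the difference of the linear operators by which $p(x,\cdot)$ and $p(y,\cdot)$ act on $V_\theta$. Since $(x,y)\in\delta$, the operator $\Delta$ maps each term of a composition series of $V_\theta$ into the next smaller term. So $\Delta$ is nilpotent.

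On combinations of elements of $N$, however, $\Delta$ is left multiplication by $g-1$ in the monoid algebra $\mathbb Q[N]$. Hence $\Delta^j(g-1)=(g-1)^{j+1}$ for all $j$. The submonoid generated by $g$ has a monoid homomorphism $\chi$ to $(\mathbb C,\cdot)$ with $\chi(g)\ne1$: send $g$ to a suitable root of unity in the group case, and to $0$ in the semilattice case. The linear extension of $\chi$ maps $(g-1)^{j+1}$ to $(\chi(g)-1)^{j+1}\ne0$. So $\Delta$ is not nilpotent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:congruences}]
Let $W_1,\dots,W_r$ be the composition factors of $V$, listed with multiplicity. Their dimensions sum to $n-1$. Let $\theta$ be a congruence as in the statement. By the Jordan--H\"older theorem, we can choose $I_\theta\subseteq\{1,\dots,r\}$ so that the $W_i$ with $i\in I_\theta$ are the composition factors of $V_\theta$, again with multiplicity. Then
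\[ \sum_{i\in I_\theta}\dim W_i=q-1\qquad\text{and}\qquad\theta=\bigcap_{i\in I_\theta}\gamma(W_i), \]
the latter by Lemma~\ref{lem:recover}. Partition a set of size $n-1$ into blocks of sizes $\dim W_1,\dots,\dim W_r$. The union of the blocks indexed by $I_\theta$ has $q-1$ elements. It determines $I_\theta$, and hence $\theta$. This proves the first bound.

Suppose that $\X/\theta$ has $\mu$ minimal congruences. For each of them, choose $i\in I_\theta$ such that $\gamma(W_i)/\theta$ does not contain it. The intersection of the chosen $\gamma(W_i)/\theta$ contains no minimal congruence, so it is the equality relation. Thus $\theta$ is determined by $\mu$ indices from $\{1,\dots,r\}$, and $r\le n-1$.
\end{proof}

Two surjective homomorphisms onto $\A$ with the same kernel differ by an automorphism of $\A$. This gives the following corollary.

\begin{corollary}\label{cor:surjective}
If $\A$ has no nontrivial strongly abelian congruence and has $\mu$ minimal congruences, then
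\[ c^s_\A(n)\le|\Aut(\A)|\cdot\min\left\{\binom{n-1}{q-1},\,(n-1)^\mu\right\}. \]
\end{corollary}

In particular, $c^s_\A$ grows at most linearly if such an algebra is subdirectly irreducible, however large it is.

\subsection{Polylogarithmic upper bound}

In this subsection $\A$ is prolific, $\X$ is an algebra of the same signature with $n$ elements, and $\ell=\lfloor\log_2n\rfloor+2$. We first exclude two large patterns from the table of values of homomorphisms. We then bound the number of homomorphisms that share preimages of constants, and finally we remove this restriction.

Consider homomorphisms $h_1,\dots,h_m\colon\X\to\A$, elements $x_1,\dots,x_m\in X$, and distinct $a,b\in A$ such that $h_j(x_i)\in\{a,b\}$ for all $i,j$. They form a \emph{diagonal} of size $m$ if $h_j(x_i)=a$ exactly when $j=i$. They form a \emph{staircase} of size $m$ if $h_j(x_i)=a$ exactly when $j\le i$.

\begin{lemma}\label{lem:patterns}
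Every diagonal has size at most $\ell-1$, and every staircase has size at most $\ell$.
\end{lemma}

\begin{proof}
Fix $a\ne b$. We claim that for every power of two $r$ there are $t\in\Clo_{r+1}(\A)$ and $a'\ne b'$ such that $t(b,\dots,b)=b'$, and $t(\mathbf u,b)=a'$ for all $\mathbf u\in\{a,b\}^r$ with exactly one entry $a$. For $r=1$, take the first projection. Given $t,a',b'$ for $r$, let $s$ witness (D) for the pair $(a',b')$. Then
\[ s\bigl(t(\mathbf x,z),\,t(\mathbf y,z),\,t(z,\dots,z)\bigr) \]
has the required property for $2r$.

Now consider a diagonal of size $m$, and take such a $t$ with $r\ge m-1$. For $I\subseteq\{1,\dots,m-1\}$, let $z_I=t^\X(y_1,\dots,y_r,x_m)$, where $y_i=x_i$ for $i\in I$ and $y_i=x_m$ otherwise. For $j<m$, the value $h_j(z_I)$ is $a'$ if $j\in I$ and $b'$ if $j\notin I$. So the elements $z_I$ are pairwise distinct, and $2^{m-1}\le n$.

Next consider a staircase of size $m$, and let $s$ witness (S) for $(a,b)$. For $2\le i\le m$, put $y_i=s^\X(x_m,x_i,x_{i-1},x_1)$. For $2\le j\le m$, the value $h_j(y_i)$ is $s(a,a,a,b)$ if $j<i$, it is $s(a,a,b,b)$ if $j=i$, and it is $s(a,b,b,b)$ if $j>i$. This is a diagonal of size $m-1$.
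\end{proof}

The next lemma lets us split any set of possible values into two parts by means of a semilattice.

\begin{lemma}\label{lem:split}
Let $\C$ be a finite algebra without nontrivial abelian congruences, and let $P\subseteq C$ with $|P|\ge2$. There are $g\in\Pol_1(\C)$, $\wedge\in\Pol_2(\C)$, and distinct $1,w\in C$ such that $g(P)=\{1,w\}$, $1\wedge1=1$, and $1\wedge w=w\wedge1=w\wedge w=w$.
\end{lemma}

\begin{proof}
Call the sets $f(P)$ with $f\in\Pol_1(\C)$ \emph{images}, and let $m$ be the least size of an image with more than one element. On an image of size $m$, every unary polynomial is injective or constant.

Take an image $Q$ of size $m$ and distinct $a,b\in Q$. Choose a minimal congruence below the congruence generated by $(a,b)$, and let $e,U,0,1,\wedge$ be given by Theorem~\ref{thm:tct}(2). There are elements $1=z_0,\dots,z_r=0$ and polynomials $f_i$ with $\{z_{i-1},z_i\}=\{f_i(a),f_i(b)\}$. Since $e$ fixes $1$ and $0$, some $i$ satisfies $e(z_{i-1})=1\ne e(z_i)$. Then $Q'=e(f_i(Q))$ is an image of size $m$ with $1\in Q'\subseteq U$.

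Let $v,w\in Q'\setminus\{1\}$. The polynomial $x\mapsto v\wedge x$ takes the value $v$ at both $1$ and $v$. It is therefore constant on $Q'$, and $v\wedge w=v$. In the same way, $x\mapsto x\wedge w$ is constant on $Q'$, and $v\wedge w=w$. Hence $v=w$, and so $Q'=\{1,w\}$.
\end{proof}

A set $H\subseteq\Hom(\X,\A)$ is \emph{anchored} at $a\in A$ if some $\hat a\in X$ satisfies $h(\hat a)=a$ for all $h\in H$. The elements at which $H$ is anchored form a subuniverse of $\A$, possibly empty.

Suppose that $H$ is anchored at all elements of a subalgebra $\C$. Replacing each parameter $a$ by $\hat a$ turns a polynomial $p$ of $\C$ into a polynomial $\hat p$ of $\X$. It satisfies $h(\hat p(\mathbf x))=p(h(\mathbf x))$ whenever $h\in H$ maps the entries of $\mathbf x$ into $C$.

\begin{lemma}\label{lem:anchored}
Let $H$ be anchored at all elements of $\C\le\A$. Let $\emptyset\ne P\subseteq C$ and $Y\subseteq X$ be such that $h(Y)\subseteq P$ for all $h\in H$. Then the members of $H$ have at most $\ell^{2(|P|-1)}$ distinct restrictions to $Y$.
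\end{lemma}

\begin{proof}
We use induction on $|P|$, the case $|P|=1$ being clear. For $|P|\ge2$, take $g,\wedge,1,w$ from Lemma~\ref{lem:split}. For $h\in H$, put
\[ Y_h=\{y\in Y\mid g(h(y))=1\}. \]
Let $x_h\in X$ be the product under $\hat\wedge$, in any order and bracketing, of $\hat1$ and all the elements $\hat g(y)$ with $y\in Y_h$. For $h'\in H$, we have $h'(x_h)=1$ if $Y_h\subseteq Y_{h'}$, and $h'(x_h)=w$ otherwise.

Consequently, an antichain of $m$ sets of the form $Y_h$ gives a diagonal of size $m$, and a chain $Y_{h_1}\supsetneq\dots\supsetneq Y_{h_m}$ gives a staircase of size $m$. By Lemma~\ref{lem:patterns}, chains and antichains have at most $\ell$ members. A poset whose chains have at most $\ell$ members is a union of $\ell$ antichains, so there are at most $\ell^2$ distinct sets $Y_h$.

Fix one such set $Z$, and let $P_1=P\cap g^{-1}(1)$ and $P_2=P\cap g^{-1}(w)$. Every $h\in H$ with $Y_h=Z$ maps $Z$ into $P_1$ and $Y\setminus Z$ into $P_2$. By induction, these homomorphisms have at most $\ell^{2(|P_1|-1)}\ell^{2(|P_2|-1)}=\ell^{2(|P|-2)}$ restrictions to $Y$. Summing over $Z$ finishes the proof.
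\end{proof}

To remove the anchoring assumption, we show that a large set of homomorphisms either has a large subset with one more anchor or contains a large diagonal. We use twice the fact that a loopless digraph with $m$ vertices and out-degrees at most $d$ has an independent set of size at least $m/(2d+1)$. This follows by greedy selection, since every induced subgraph has a vertex with at most $2d$ neighbors.

\begin{theorem}\label{thm:upper-polylog}
If $\A$ is prolific, then $c_\A(n)\in O((\log n)^{4q^2})$.
\end{theorem}

\begin{proof}
It suffices to count the homomorphisms from $\X$ onto a fixed subalgebra $\B\le\A$. Put $R=\ell^{2(q-1)}$. Let $K_j$ be the least positive integer that bounds the size of every set of such homomorphisms that is anchored at all but at most $j$ elements of $B$. Lemma~\ref{lem:anchored} with $Y=X$ gives $K_0\le R$. We show that, for $j\ge1$,
\begin{equation}\label{eq:recursion}
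K_j\le18q^2R^2\ell\,K_{j-1}.
\end{equation}
This is enough, because the number of homomorphisms onto $\B$ is then at most
\[ K_q\le R\,(18q^2R^2\ell)^q\in O(\ell^{4q^2}). \]

Let $H$ be a nonempty set as in the definition of $K_j$, and let $C\subseteq B$ be the set of all elements at which $H$ is anchored. If $C=B$, then $|H|\le K_0\le R$, so assume $C\ne B$. For $x\in X$ and $a\in B\setminus C$, the set $\{h\in H\mid h(x)=a\}$ is anchored at all elements of $C\cup\{a\}$. It therefore has at most $K_{j-1}$ members. Hence
\begin{equation}\label{eq:sparse}
|\{h\in H\mid h(x)\notin C\}|\le qK_{j-1}\quad\text{for every }x\in X.
\end{equation}
If $C=\emptyset$, this already bounds $|H|$. So assume that $C$ is the universe of a subalgebra.

\emph{Step 1: the values off the diagonal lie in $C$.} Fix $a\in B\setminus C$, and for each $h\in H$ choose $x_h\in X$ with $h(x_h)=a$. For distinct $h,g\in H$, draw an arc from $h$ to $g$ if $g(x_h)\notin C$. By~\eqref{eq:sparse}, there is an independent set $H_1\subseteq H$ with
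\[ |H|\le(2qK_{j-1}+1)|H_1|. \]
We have $g(x_h)\in C$ for all distinct $g,h\in H_1$.

\emph{Step 2: many homomorphisms are close to each other.} Define the distance of $g,g'\in H_1$ as the number of $h\in H_1$ with $g(x_h)\ne g'(x_h)$. Let $J\subseteq H_1$ have $R+1$ members. All of them map $Y=\{x_h\mid h\in H_1\setminus J\}$ into $C$. By Lemma~\ref{lem:anchored}, two of them agree on $Y$, and these two are at distance at most $R+1$.

So a maximal subset of $H_1$ with pairwise distances greater than $R+1$ has at most $R$ members. Hence some $g_0\in H_1$ has at least $|H_1|/R$ members of $H_1$ within distance $R+1$. Sort these members $h\ne g_0$ by the value $g_0(x_h)\in C$. We obtain $b\in C$ and a set $H_2$ of them such that $g_0(x_h)=b$ for all $h\in H_2$ and
\[ |H_1|\le R\,(1+q|H_2|). \]

\emph{Step 3: a diagonal.} For distinct $g,h\in H_2$, draw an arc from $g$ to $h$ if $g(x_h)\ne b$. Each $g\in H_2$ is within distance $R+1$ of $g_0$, so the out-degrees are at most $R+1$. Since $a\ne b$, an independent set together with the corresponding elements $x_h$ forms a diagonal. Lemma~\ref{lem:patterns} therefore gives $|H_2|\le(2R+3)\ell$.

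The three steps together yield $|H|\le3qK_{j-1}\cdot R\cdot6qR\ell$, which proves~\eqref{eq:recursion}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We can now assemble the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Strongly abelian congruences are abelian, so exactly one of the three hypotheses holds.

In case (1), Lemma~\ref{lem:arity} gives $\kappa(\A)\le\log_2q$. The two bounds are Proposition~\ref{prop:lower-exp} and Theorem~\ref{thm:upper-exp}.

In case (2), the lower bound is Proposition~\ref{prop:lower-poly}. For the upper bound, sort the homomorphisms by their image $\B$. By Theorem~\ref{thm:congruences}, those with image $\B$ have at most $\binom{n-1}{|B|-1}$ kernels, and each kernel belongs to $|\Aut(\B)|$ of them.

In case (3), the lower bound was noted in Section~\ref{sec:terms}, and the upper bound is Theorem~\ref{thm:upper-polylog}.
\end{proof}

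The following examples justify the sharpness claims in the introduction.

\begin{example}
For each $k\ge1$, the $k$th matrix power of a two-element set is a strongly abelian algebra $\A$ with $2^k$ elements and $c_\A(n)\le2^{n^{1/k}}$~\cite[Section~3.2]{BM}. Theorem~\ref{thm:main} forces $\kappa(\A)=k$.

Let $\A$ be a $q$-element chain with the minimum operation. No subalgebra has a nontrivial strongly abelian congruence, since for $a<b$ we have $\min(a,b)=\min(b,a)$ but $\min(a,b)\ne\min(b,b)$. Condition (S) fails by monotonicity, so case (2) applies. Every nonempty subset is a subuniverse, and no subalgebra has a nontrivial automorphism. The upper bound is thus
\[ \sum_{j=1}^q\binom qj\binom{n-1}{j-1}=\binom{n+q-1}{q-1}. \]
This is exactly the number of monotone mappings from an $n$-element chain to $A$, all of which are homomorphisms. Hence $c_\A(n)=\binom{n+q-1}{q-1}$.

Finally, the Boolean algebra with $2^j$ elements is prolific, and it receives $m^j$ homomorphisms from the Boolean algebra with $2^m$ elements. So the exponent in case (3) must depend on $q$.
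\end{example}

Corollary~\ref{cor:surjective} bounds the number of surjective homomorphisms when it is polynomial. The superpolynomial case follows from the main theorem. Let $\A^*$ denote the expansion of $\A$ by all constants.

\begin{corollary}
If $\A$ has a nontrivial strongly abelian congruence, then $c^s_\A(n)\in2^{\Theta(n^{1/k})}$ with $k=\kappa(\A^*)$.
\end{corollary}

\begin{proof}
As observed in~\cite{BM}, the congruence remains strongly abelian in $\A^*$, and $c_{\A^*}(n)\le c^s_\A(n)\le n^qc_{\A^*}(n)$. Indeed, homomorphisms to $\A^*$ are surjective, and a surjective homomorphism $\X\to\A$ preserves the constants for one of their $|X|^q$ interpretations in $X$. Now apply Theorem~\ref{thm:main} to $\A^*$.
\end{proof}

The main theorem can also be read as a statement about subpowers. Let $\sigma_\A(m)$ be the least size of a subalgebra of $\A^m$ with pairwise distinct coordinate projections. Then $\sigma_\A(m)\le n$ if and only if $c_\A(n)\ge m$. One direction is~\eqref{eq:subpower}, and for the other one takes the image of $\X$ under $m$ distinct homomorphisms combined into a homomorphism to $\A^m$.

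\begin{corollary}
In the three cases of Theorem~\ref{thm:main}, the sequence $\sigma_\A(m)$ is in $\Theta((\log m)^{\kappa(\A)})$, in $m^{\Theta(1)}$, and in $2^{m^{\Theta(1)}}$, respectively.
\end{corollary}

Each case leaves a finer question open. \emph{In case (1), does $n^{-1/k}\log c_\A(n)$ converge?} \emph{In case (2), does $\log c_\A(n)/\log n$ converge, and which limits occur?} \emph{In case (3), is $c_\A(n)$ always of order $(\log n)^j$ for an integer $j$?} The exponent $4q^2$ is unlikely to be optimal. On the algorithmic side, it would be interesting to know whether the composition factors used for Theorem~\ref{thm:congruences} lead to an enumeration of $\Hom(\X,\A)$ in time $n^{q-1}$ times a fixed polynomial in the size of the input.

\begin{thebibliography}{99}

\bibitem{AMSV} J.~Almeida, S.~Margolis, B.~Steinberg, and M.~Volkov. Representation theory of finite semigroups, semigroup radicals and formal language theory. \emph{Trans. Amer. Math. Soc.} 361 (2009), 1429--1461.

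\bibitem{ASZ} N.~Alon, V.~Sivashankar, and D.~G.~Zhu. Maximum shattering. arXiv:2409.12945, 2024.

\bibitem{ARS} R.~P.~Anstee, L.~R\'onyai, and A.~Sali. Shattering news. \emph{Graphs Combin.} 18 (2002), 59--73.

\bibitem{BB} J.~Balogh and B.~Bollob\'as. Unavoidable traces of set systems. \emph{Combinatorica} 25 (2005), 633--643.

\bibitem{BM} L.~Barto and A.~Mottet. Finite algebras with hom-sets of polynomial size. arXiv:2307.06740, 2023.

\bibitem{BIMMVW} J.~Berman, P.~Idziak, P.~Markovi\'c, R.~McKenzie, M.~Valeriote, and R.~Willard. Varieties with few subalgebras of powers. \emph{Trans. Amer. Math. Soc.} 362 (2010), 1445--1473.

\bibitem{BermanMcKenzie} J.~Berman and R.~McKenzie. Clones satisfying the term condition. \emph{Discrete Math.} 52 (1984), 7--29.

\bibitem{FS} Z.~F\"uredi and A.~Sali. Optimal multivalued shattering. arXiv:1109.1748, 2011.

\bibitem{HM} D.~Hobby and R.~McKenzie. \emph{The Structure of Finite Algebras}. Contemporary Mathematics 76, American Mathematical Society, 1988.

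\bibitem{IMV} P.~Idziak, R.~McKenzie, and M.~Valeriote. The structure of locally finite varieties with polynomially many models. \emph{J. Amer. Math. Soc.} 22 (2009), 119--165.

\bibitem{Katona} G.~O.~H.~Katona. A theorem of finite sets. In \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 187--207.

\bibitem{KK} K.~A.~Kearnes and E.~W.~Kiss. Finite algebras of finite complexity. \emph{Discrete Math.} 207 (1999), 89--135.

\bibitem{Kruskal} J.~B.~Kruskal. The number of simplices in a complex. In \emph{Mathematical Optimization Techniques}, University of California Press, 1963, 251--278.

\bibitem{Natarajan} B.~K.~Natarajan. On learning sets and functions. \emph{Machine Learning} 4 (1989), 67--97.

\bibitem{Pajor} A.~Pajor. \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}. Travaux en Cours 16, Hermann, 1985.

\bibitem{Zhuk} D.~Zhuk. The size of generating sets of powers. arXiv:1504.02121, 2015.

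\end{thebibliography}

\end{document}
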